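\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\ad}{ad}
\newcommand{\parag}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Affine $\Z$-VASS and Unitriangular Matrices of Dimension Four]{Affine Integer Vector Addition Systems and\\ Unitriangular Matrices of Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study affine $\Z$-VASS, that is, finite automata that apply affine transformations to integer counters, in the case where all transformations are unitriangular. The matrix monoids of such systems are in general infinite, and reachability is undecidable in high dimension. We show that, for three counters and one control-state, one can decide whether a given transformation is the effect of a run. Equivalently, the membership problem is decidable for finitely generated monoids of $4 \times 4$ unitriangular matrices. This was known for $3 \times 3$ matrices and had remained open in dimension four. Earlier algorithms end in a single quadratic Diophantine equation, whereas two nonlinear equations, one of which may be cubic, can remain in dimension four. We prove that whenever this happens, either membership is determined by congruences, or a convexity argument reduces it to reachability in an ordinary $\Z$-VASS. We complement this result by showing that, with several control-states, the problem is at least as hard as deciding which integers are sums of three cubes.
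\end{abstract}

\maketitle

\section{Introduction}

\emph{Vector addition systems with states (VASS)} are finite automata that increment and decrement nonnegative counters. They are a standard model of concurrent programs, but their decision problems are expensive. A common remedy is to let the counters range over the integers. The resulting \emph{$\Z$-VASS} have an NP-complete reachability problem~\cite{HH14}. Blondin, Haase, Mazowiecki and Raskin~\cite{BHMR21} carried this relaxation over to \emph{affine $\Z$-VASS}, where a transition may replace the vector $\vec x$ of counter values by $A\vec x + \vec b$. They proved that reachability is decidable when the matrices generate a finite monoid. They also showed that finiteness does not mark the border of decidability: one class of infinite monoids remains decidable, while a single matrix of large dimension is enough for undecidability.

Finite monoids are by now well understood~\cite{BHKST20,AGLSW26}, and much less is known about infinite ones. The matrix in the undecidability proof of~\cite{BHMR21} is \emph{unitriangular}: in a suitable order of the counters, it is upper triangular with ones on the diagonal. Such an update adds to each counter a linear combination of later counters. Iterating it computes polynomials, so reachability leads to Diophantine equations whose number and degree grow with the dimension.

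Already without control-states, these systems raise a classical question. A unitriangular transformation of $d$ counters is a matrix of the group $\UT(d+1,\Z)$ of unitriangular integer matrices. Asking whether such a transformation is the effect of a run is thus the \emph{membership problem} for finitely generated submonoids of that group. This problem is decidable in $\UT(3,\Z)$~\cite{COSW19} and undecidable in $\UT(n,\Z)$ for large $n$~\cite{Rom23}. In $\UT(4,\Z)$, Dong~\cite{Don22} showed how to decide whether the identity matrix is a nonempty product of the generators. To our knowledge, the case of an arbitrary target has remained open.

\parag{Main contributions.} We show that the membership problem is decidable in $\UT(4,\Z)$, and hence in $\UT(4,\Q)$. This also yields a class of one-state affine $\Z$-VASS with infinite monoids and decidable reachability.

By a reduction of Bodart~\cite{Bod25}, membership amounts to deciding whether the target lies in a product of conjugates of one monoid, inside a smaller group. If that group has only one independent commutator, then a result of Shafrir~\cite{Sha24b} turns the question into one quadratic equation, which is decidable~\cite{GS04}. In $\UT(4,\Z)$ there can be two independent commutators. They correspond to two quadratic equations, or to a quadratic and a cubic one, and no algorithm is known for such systems in general.

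We avoid solving these systems. Our first tool concerns \emph{round trips}: words inserted into two factors of the product, whose effects cancel modulo commutators. We show that if there is a round trip in a nondegenerate direction, then both nonlinear equations can be replaced by congruences. Next, we use the fact that all factors are conjugates of the same monoid to show that this can fail in only one geometric configuration. In that configuration, a run is a walk on the integers. Either congruences suffice once more, or there is a cost that grows quadratically with the position and confines the walk to a computable interval.

Finally, we show that the restriction to one control-state cannot be lifted without progress in number theory. With control-states, three counters can express every diagonal cubic equation.

\parag{Related work.} Blondin and Raskin~\cite{BR21} classified the complexity of reachability for classes of affine $\Z$-VASS that are closed under permuting and adding counters. Unitriangular systems of a fixed dimension do not form such a class.

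Our work is closest to a line of research on nilpotent groups. The identity problem in Heisenberg groups was solved by Ko, Niskanen and Potapov~\cite{KNP18}, and the membership problem by Colcombet, Ouaknine, Semukhin and Worrell~\cite{COSW19}. K\"onig, Lohrey and Zetzsche~\cite{KLZ16} applied the algorithm of~\cite{GS04} to products of cyclic monoids in these groups. Bodart~\cite{Bod25} decided membership in rational subsets of $\UT(3,\Z)$ and in submonoids of the Engel group. Shafrir~\cite{Sha24b} decided submonoid membership in all nilpotent groups whose commutator subgroup has Hirsch length at most two. Their method also covers Hirsch length three, provided that no intermediate subgroup has a commutator subgroup of Hirsch length two. The group $\UT(4,\Z)$ does have such subgroups, and they are the subject of this paper. Our Lemma~\ref{lem:prune} is the reduction of~\cite{COSW19,Bod25}. Our distinction between nondegenerate and degenerate directions is modelled on that between regular and abnormal curves in sub-Riemannian geometry~\cite{Mon02}, although we use no result from that field.

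\parag{Structure of the paper.} Section~\ref{sec:prelim} fixes notation and recalls the results that we need. Section~\ref{sec:reduction} states the main theorem and reduces it to products of conjugates. Section~\ref{sec:trips} deals with round trips, and Section~\ref{sec:exceptional} with the exceptional configuration. We complete the proof in Section~\ref{sec:proof}, treat control-states in Section~\ref{sec:hardness}, and conclude in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\parag{General notation.} Let $A$ be a finite subset of a rational vector space. We write $K = \cone(A)$ for the set of its nonnegative rational combinations, $\ri K$ for the relative interior of $K$, and $\lin K = K \cap -K$. The cone $K$ is \emph{pointed} if $\lin K = \{0\}$. Half-spaces are always closed and bounded by a hyperplane through the origin. We use the following standard facts (see, e.g.,~\cite{Roc70}).
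\begin{itemize}
\item[(C1)] One can compute a linear form that vanishes on $\lin K$ and is positive on the rest of $K$. In particular, if a sum of elements of $K$ lies in $\lin K$, then so does each summand.
\item[(C2)] The set $\ri K$ consists of the combinations of $A$ in which all coefficients are positive. If the sum $K + K'$ of two such cones is a vector space, then $\ri K \cap -\ri K' \neq \emptyset$.
\item[(C3)] If a subset of $\Z^r$ lies in no half-space of $\R^r$, then the same is true of one of its finite subsets, and the monoid that it generates is a subgroup of finite index.
\end{itemize}
For a finite subset $R$ of a group, $R^*$ is the monoid generated by $R$. We call the elements of $R$ \emph{letters}, and we identify a word with its product when no confusion can arise.

\parag{Affine $\Z$-VASS.} An \emph{affine $\Z$-VASS} of dimension $d$ consists of a finite set of control-states and a finite set of transitions $(p, A, \vec b, q)$, where $p,q$ are control-states, $A \in \Z^{d \times d}$ and $\vec b \in \Z^d$. This transition leads from the configuration $p(\vec x)$ to $q(A\vec x + \vec b)$, for every $\vec x \in \Z^d$. The system is a \emph{$\Z$-VASS} if every $A$ is the identity, and it is \emph{unitriangular} if every $A$ belongs to $\UT(d,\Z)$. The \emph{effect} of a run is the composition of the affine maps along it. We identify the map $\vec x \mapsto A\vec x + \vec b$ with the matrix $\left(\begin{smallmatrix} A & \vec b \\ 0 & 1\end{smallmatrix}\right)$.

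\parag{Decision problems.} The \emph{reachability problem} asks whether a run leads from one given configuration to another. The \emph{effect problem} asks whether a given affine map is the effect of a run between two given control-states. For a group $G$, we consider:

\medskip
\noindent\;\;\underline{Membership problem in $G$}\\[2pt]
\begin{tabular}{ll}
\textsc{Given}: & a finite set $S \subseteq G$ and an element $g \in G$.\\
\textsc{Decide}: & whether $g \in S^*$.
\end{tabular}
\medskip

More generally, a \emph{product instance} is a tuple $\cI = (g; R_1, \ldots, R_m)$, where $g \in G$ and the \emph{factors} $R_j$ are finite subsets of $G$. It is \emph{positive} if $g$ belongs to $P(\cI) = R_1^* \cdots R_m^*$. It \emph{lies in} a subgroup if $g$ and all letters do. Its \emph{reversal} $(g^{-1}; R_m^{-1}, \ldots, R_1^{-1})$ is positive if and only if $\cI$ is.

\parag{Unitriangular matrices.} From now on, $G = \UT(4,\Z)$, and $\fg$ is the Lie algebra of strictly upper triangular rational $4 \times 4$ matrices. The maps $\exp$ and $\log$ are inverse polynomial bijections between $\fg$ and $\UT(4,\Q)$. We write $E_{ij}$ for the matrix units, and put
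\[
Z = E_{14}, \qquad \fg_2 = \Q E_{13} + \Q E_{24} + \Q Z, \qquad \alpha(V) = (V_{12}, V_{23}, V_{34}).
\]
We extend linear maps on $\fg$ to matrices of $G$ by composing them with $\log$. Thus $\alpha$ is a homomorphism from $G$ to $\Z^3$. For $V, V' \in \fg$ and $U \in \fg_2$, we have
\begin{align}
[V,V'] &\equiv (V_{12}V'_{23} - V_{23}V'_{12})E_{13} + (V_{23}V'_{34} - V_{34}V'_{23})E_{24} \pmod{\Q Z}, \label{eq:bracket1}\\
[V,U] &= (V_{12}U_{24} - V_{34}U_{13})Z. \label{eq:bracket2}
\end{align}
Conjugation by $v$ acts on logarithms as $\exp(\ad \log v)$. If $\fh \subseteq \fg$ is a subalgebra, then $G \cap \exp \fh$ is a subgroup, and its commutator subgroup lies in $\exp[\fh,\fh]$. On this subgroup, the logarithm modulo $[\fh,\fh]$ is a homomorphism. If $\fh$ is abelian, then the logarithm maps the subgroup isomorphically onto a lattice of $\fh$.

Recall that the \emph{Hirsch length} of a finitely generated nilpotent group is the number of infinite factors in a subnormal series with cyclic factors. We rely on two known results.

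\begin{thm}[{\cite[Theorems~6 and~8]{Sha24b}}]\label{thm:shafrir}
Given a finite presentation of a nilpotent group whose commutator subgroup has Hirsch length at most one, and a product instance in this group, one can decide whether the instance is positive.
\end{thm}

\begin{thm}[\cite{Sha24a,BCM24}]\label{thm:saturation}
If $S \subseteq G$ is finite and $\cone(\alpha(S)) = \Q^3$, then $S^*$ is a subgroup of finite index in $G$.
\end{thm}

Membership in finitely generated subgroups of $G$ is decidable, and presentations of such subgroups are computable~\cite{Sim94}. In particular, Theorem~\ref{thm:shafrir} decides every product instance that lies in $G \cap \exp \fh$ for a subalgebra $\fh$ with $\dim [\fh,\fh] \leq 1$.

\section{From monoids to products of conjugates}\label{sec:reduction}

Our main result is the following.

\begin{thm}\label{thm:main}
The membership problem in $\UT(4,\Q)$ is decidable.
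\end{thm}

\begin{cor}\label{cor:vass}
The following problems are decidable for affine $\Z$-VASS with one control-state:
\begin{enumerate}
\item the effect problem for unitriangular systems of dimension three;
\item the reachability problem for systems with six counters $y_{ij}$, where $1 \leq i < j \leq 4$, in which each transition performs a simultaneous update of the form
\begin{align*}
y_{12} &\leftarrow y_{12} + m_{12}, & y_{13} &\leftarrow y_{13} + m_{12}y_{23} + m_{13},\\
y_{23} &\leftarrow y_{23} + m_{23}, & y_{24} &\leftarrow y_{24} + m_{23}y_{34} + m_{24},\\
y_{34} &\leftarrow y_{34} + m_{34}, & y_{14} &\leftarrow y_{14} + m_{12}y_{24} + m_{13}y_{34} + m_{14},
\end{align*}
with integers $m_{ij}$ that depend on the transition.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), the effects of runs form the submonoid of $G$ generated by the transitions. In (2), configurations and transitions are matrices of $G$, and a transition $M$ maps $Y$ to $MY$. Hence $Y'$ is reachable from $Y$ if and only if $Y'Y^{-1}$ is a product of transitions.
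\end{proof}

Let us fix an instance $g \in S^*$ of Theorem~\ref{thm:main}. Conjugation by $\mathrm{diag}(1,n,n^2,n^3)$ multiplies entry $(i,j)$ by $n^{j-i}$, so we may assume that all matrices belong to $G$. In this section, we remove the letters that can only be used a bounded number of times, and we describe the instances that remain.

\subsection{Removing letters}

\begin{lem}\label{lem:prune}
Let $\cI = (g; R_1, \ldots, R_m)$ lie in a subgroup $H \leq G$, let $\psi \colon H \to \Q^r$ be a computable homomorphism, and let $\Lambda = \lin \cone(\psi(R_1 \cup \cdots \cup R_m))$. One can compute finitely many product instances that lie in $\psi^{-1}(\Lambda)$, such that $\cI$ is positive if and only if one of them is. Each is obtained by changing the target and replacing every $R_j$ by a nonempty sequence of $H$-conjugates of $R_j \cap \psi^{-1}(\Lambda)$.
\end{lem}

\begin{proof}
By (C1), there is a homomorphism $f \colon H \to \Q$ that vanishes on the letters in $\psi^{-1}(\Lambda)$ and is positive on all others. In a factorization of $g$, the number of letters of the second kind is bounded in terms of $f(g)$. We enumerate these letters in order, together with the factors that they come from. Each choice yields a question $g \in M_0 u_1 M_1 \cdots u_k M_k$. Here each $M_i$ is some $(R_j \cap \psi^{-1}(\Lambda))^*$, and each $u_i$ is either an enumerated letter or, at the border of two factors, the identity. With $v_i = u_1 \cdots u_i$, the question becomes
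\begin{equation}\label{eq:conjugates}
g v_k^{-1} \in M_0 \, (v_1 M_1 v_1^{-1}) \cdots (v_k M_k v_k^{-1}).
\end{equation}
The right-hand side is contained in $\psi^{-1}(\Lambda)$. We discard the choices for which $g v_k^{-1}$ is not.
\end{proof}

Let $L = \lin \cone(\alpha(S))$ and $\fh = \{V \in \fg : \alpha(V) \in L\}$. If $\dim L = 3$, then we are done by Theorem~\ref{thm:saturation}. Otherwise, we apply Lemma~\ref{lem:prune} with $\psi = \alpha$ and obtain instances that lie in $H = G \cap \exp \fh$. If $\dim L \leq 1$, then $[\fh,\fh] \subseteq \Q Z$, and Theorem~\ref{thm:shafrir} applies.

We may thus assume that $L$ is a plane. Write it as the kernel of a linear form $\varphi = (\varphi_1, \varphi_2, \varphi_3)$ that is nonnegative on $\alpha(S)$, and put
\[
C = \varphi_3 E_{13} + \varphi_1 E_{24}, \qquad \kappa(V) = \varphi_1 V_{12} - \varphi_3 V_{34}.
\]
By~\eqref{eq:bracket1}, if $\alpha(V)$ and $\alpha(V')$ form a basis of $L$, then $[V,V']$ is a nonzero multiple of $C$ modulo $\Q Z$. By~\eqref{eq:bracket2}, we have $[V,C] = \kappa(V) Z$. If $C = 0$, then Theorem~\ref{thm:shafrir} applies again. So assume $C \neq 0$. Since $L$ is a plane, \eqref{eq:bracket2} shows that $Z \in [\fh,\fg_2]$. Hence
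\[
\fn = [\fh,\fh] = \Q C + \Q Z .
\]
We keep these assumptions until the end of Section~\ref{sec:proof}.

\subsection{The shape of the remaining instances}

The space $E = \fh/\fn$ has dimension three and contains the line $W = \fg_2/\fn$. The map $\alpha$ induces a surjection from $E$ onto $L$ with kernel $W$, and $\kappa$ induces a linear form on $E$. Let $\pi \colon H \to E$ be the logarithm modulo $\fn$. It is a homomorphism with kernel $N = G \cap \exp \fn$. The group $N$ is isomorphic to $\Z^2$ and normal in $G$. We write $\gamma = (c,z)$ if $\gamma \in N$ and $\log \gamma = cC + zZ$. Then
\begin{equation}\label{eq:shear}
u \, (c,z) \, u^{-1} = (c,\ z + \kappa(u)\,c) \qquad \text{for all } u \in G.
\end{equation}

Choose $T \in \fg$ with $\varphi(\alpha(T)) = 1$, and let $\delta \colon E \to E$ be induced by $\ad T$. Then $\delta(E) \subseteq W$ and $\delta(W) = 0$. Since $\fg = \Q T + \fh$, conjugation by $v \in G$ acts on $E$ as $1 + \varphi(\alpha(v))\,\delta$.

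By~\eqref{eq:conjugates}, the instances to be decided have factors $S_0, \ldots, S_k$, where $S_0 = S \cap H$ and $S_i = v_i S_0 v_i^{-1}$. Here $v_i$ is a product $u_1 \cdots u_i$ of letters outside $H$. The cones $K_i = \cone(\pi(S_i))$ therefore satisfy
\begin{equation}\label{eq:cones}
\alpha(K_0) = L, \qquad K_i = (1 + t_i \delta) K_0, \qquad 0 = t_0 < t_1 < \cdots < t_k .
\end{equation}

For $e \geq 1$, let $N^e$ be the group of $e$-th powers of elements of $N$. It is normal in $G$. We call a product instance $\cI$ with target $g$ \emph{separable} if either $g \in P(\cI)$, or $g \notin P(\cI)\,N^e$ for some $e \geq 1$.

\begin{lem}\label{lem:separable}
There is a procedure that halts on every separable instance and decides whether it is positive.
\end{lem}

\begin{proof}
The commutator subgroup of $G/N^e$ has Hirsch length $3 - 2 = 1$. By Theorem~\ref{thm:shafrir}, we can thus decide whether $g \in P(\cI)\,N^e$. We do so for $e = 1, 2, \ldots$, while enumerating $P(\cI)$ in parallel.
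\end{proof}

\section{Round trips}\label{sec:trips}

In this section, we give a sufficient condition for separability. Let $\cI = (g; R_1, \ldots, R_m)$ lie in $H$, and let $R = R_j$ and $R' = R_{j'}$ with $j \leq j'$. A \emph{round trip} is a pair of words $p$ over $R$ and $p'$ over $R'$, each using every letter of its alphabet, such that $\pi(p) + \pi(p') = 0$. By (C2), every vector of
\[
\ri \cone(\pi(R)) \ \cap\ -\ri \cone(\pi(R'))
\]
has a positive multiple that equals $\pi(p)$ for some round trip $(p,p')$.

\begin{prop}\label{prop:trip}
Suppose that there is a round trip $(p,p')$ and that one of the following holds:
\begin{itemize}
\item[(i)] $\kappa(p) \neq 0$, and $\alpha(R)$ spans $L$;
\item[(ii)] $\kappa$ vanishes on $\fh$, and $\fn$ is spanned by the brackets $[\log a, \log b]$ with $a,b$ both in $R$ or both in $R'$.
\end{itemize}
Then $P(\cI)\,N^e = P(\cI)$ for some $e \geq 1$. In particular, $\cI$ is separable.
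\end{prop}

Let $\cT$ be the set of maps $h \mapsto U h U'$ on $H$, where $U \in R^*$, $U' \in (R')^*$ and $\pi(U) + \pi(U') = 0$. This is a monoid of bijections, and each of them preserves every coset of $N$. We write $h \to h'$ if $h' = \tau(h)$ for some $\tau \in \cT$.

Every element of $P(\cI)$ can be written as $w h w'$, with $w \in R_1^* \cdots R_j^*$ and $w' \in R_{j'}^* \cdots R_m^*$, where $h$ comes from the factors strictly between $j$ and $j'$. If $h \to h'$, then $w h' w'$ also belongs to $P(\cI)$. Since $N^e$ is normal, it suffices to find $e$ such that
\begin{equation}\label{eq:goal}
h \to \gamma h \qquad \text{for all } h \in H \text{ and } \gamma \in N^e.
\end{equation}
The difficulty is that $e$ must not depend on $h$. We first show, one coset at a time, that $\to$ is symmetric. The value of $e$ will then come from fixed short words.

Fix $h \in H$, and identify the coset $Nh$ with $N$ through $\gamma \mapsto \gamma h$. By~\eqref{eq:shear}, the map $\tau \in \cT$ given by $U$ and $U'$ acts on this coset as
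\begin{equation}\label{eq:action}
(c,z) \mapsto (c + c_\tau,\ z + \kappa_\tau c + z_\tau),
\end{equation}
where $\kappa_\tau = \kappa(U)$ and $(c_\tau, z_\tau) = U h U' h^{-1}$. Both $c_\tau$ and $\kappa_\tau$ are additive under composition.

\begin{lem}\label{lem:signs}
Let $f$ be a real linear form on $\fn$ that vanishes on $[\fh,\fn]$. Suppose that $f([\log a, \log b]) \neq 0$ for two letters $a,b$ that are both in $R$ or both in $R'$. Then there are $\tau^+, \tau^- \in \cT$ such that $f(c_\tau, z_\tau)$ is positive for $\tau = \tau^+$ and negative for $\tau = \tau^-$. Moreover, $\kappa_{\tau^+} = \kappa_{\tau^-} = n\kappa(p)$ for some $n \geq 1$.
\end{lem}

\begin{proof}
We compute modulo $[\fh,\fn]$, so that $N$ is central. Assume that $a,b \in R$; the other case is symmetric. The word $p$ is a rearrangement of $abr$ for some word $r$. Let $(x_1,x_2,x_3)$ be an ordering of $(a,b,r)$, and let $U_n = x_1^n x_2^n x_3^n$. The Baker--Campbell--Hausdorff formula gives
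\[
\log U_n \equiv n \sum_i \log x_i + \frac{n^2}{2}\,\sigma, \qquad \text{where } \sigma = \sum_{i<l} [\log x_i, \log x_l].
\]
Since $\log p - \sum_i \log x_i \in \fn$, we get $U_n = \gamma_n p^n$ with $\gamma_n \in N$ and $f(\gamma_n) = f(\sigma) n^2/2 + O(n)$. The values of $\sigma$ for the orderings $(a,b,r)$ and $(b,a,r)$ differ by $2[\log a, \log b]$, so $f(\sigma) \neq 0$ for one of them. Reversing an ordering negates $\sigma$. Hence $f(\sigma)$ takes both signs.

The element $h p' h^{-1}$ belongs to $p^{-1} N$, so it commutes with $p$ in our quotient. Therefore
\[
U_n \, h \, (p')^n h^{-1} \equiv \gamma_n \, (p h p' h^{-1})^n .
\]
The value of $f$ on this element is $f(\sigma) n^2/2 + O(n)$, where the error term depends on $h$. We take the maps given by $U_n$ and $(p')^n$ for a large $n$.
\end{proof}

\begin{lem}\label{lem:symmetric}
Under either assumption of Proposition~\ref{prop:trip}, the relation $\to$ is symmetric.
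\end{lem}

\begin{proof}
We argue on the fixed coset $Nh$. In case (ii), we have $[\fh,\fn] = 0$, and the maps~\eqref{eq:action} are translations. Lemma~\ref{lem:signs} applies to every nonzero form $f$, so the translation vectors lie in no half-space. By (C3), they form a group.

In case (i), the bracket of some two letters of $R$ lies outside $\Q Z$. We apply Lemma~\ref{lem:signs} to $f(c,z) = c$. The numbers $c_\tau$ form a submonoid of a cyclic group that contains elements of both signs, hence a group. So every change of the first coordinate can be undone. Moreover, a suitable product $\tau^0$ of positive powers of $\tau^+$ and $\tau^-$ satisfies $c_{\tau^0} = 0$ and $\kappa_{\tau^0} \neq 0$.

Given a point $(c,z)$, let $D$ be the set of all $z'$ such that $(c,z) \to (c, z+z')$. By~\eqref{eq:action}, $D$ does not depend on $z$, so it is a submonoid of a cyclic group. Using $\tau^+$ or $\tau^-$, we can reach a point whose first coordinate $c'$ gives $\kappa_{\tau^0} c' + z_{\tau^0}$ any prescribed sign. There we can apply $\tau^0$ as often as we like, and then return to first coordinate $c$ by a fixed map. Thus $D$ contains elements of both signs and is a group.

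Now suppose that $(c,z) \to (c_1,z_1)$. Then $(c_1,z_1) \to (c,z_2)$ for some $z_2$. We have $z_2 - z \in D$, hence $z - z_2 \in D$, and so $(c,z_2) \to (c,z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trip}]
By Lemma~\ref{lem:symmetric}, $\to$ is an equivalence relation on $H$, which we now denote by $\sim$. The set
\[
\Gamma = \{\gamma \in N : \gamma h \sim h \text{ for all } h \in H\}
\]
is a subgroup of $N$. By~\eqref{eq:goal}, it suffices to show that it has rank two.

Let $a,b \in R$ be distinct, and let $abr$ be a rearrangement of $p$. Then $abr = bar\,\gamma_{a,b}$, where $\gamma_{a,b} \in N$ and $\log \gamma_{a,b} \equiv [\log a, \log b]$ modulo $[\fh,\fn]$. For every $h \in H$, we have
\[
\gamma_{a,b}\, h \ \sim\ bar \, \gamma_{a,b} \, h \, p' \ =\ abr \, h \, p' \ \sim\ h .
\]
Hence $\gamma_{a,b} \in \Gamma$. In case (ii), $N$ is central in $H$, so the same argument applies to $a,b \in R'$ on the right of $h$. The elements obtained span $\fn$, and we are done.

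In case (i), $\Gamma$ contains some $\gamma = (c,z)$ with $c \neq 0$. For every $h \in H$, we have
\[
(p \gamma p^{-1})(p h p') \ =\ p \, \gamma h \, p' \ \sim\ \gamma h \ \sim\ h \ \sim\ p h p' .
\]
As $p h p'$ ranges over all of $H$, it follows that $p \gamma p^{-1} = (c, z + \kappa(p)c) \in \Gamma$. This element is independent of $\gamma$, because $\kappa(p)c \neq 0$.
\end{proof}

\section{The exceptional instances}\label{sec:exceptional}

We now treat a configuration in which round trips need not help. Let $L' \subseteq E$ be a plane with $L' \oplus W = E$, on which $\kappa$ is not identically zero. An instance $(g; R_1, \ldots, R_m)$ that lies in $H' = \pi^{-1}(L')$ is \emph{exceptional} if there are an index $1 \leq l < m$, a pointed two-dimensional cone $F \subseteq L'$, and a vector $\rho \in \ri F$ with $\kappa(\rho) = 0$, such that:
\begin{itemize}
\item $\pi(R_1) = \cdots = \pi(R_l)$, and this set generates $F$;
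\item $\pi(R_{l+1} \cup \cdots \cup R_m)$ generates the ray through $-\rho$.
\end{itemize}
We call the first $l$ factors \emph{walking}, and the others \emph{stationary}.

\begin{prop}\label{prop:exceptional}
One can decide whether an exceptional instance is positive.
\end{prop}

\subsection{Words as walks}

Since $\rho \in \ri F$, the form $\kappa$ takes both signs on $R_1$. Let $x$ be the positive multiple of $\kappa$ whose values on $R_1$ generate $\Z$. They then generate $\Z$ as a monoid, and the same values occur in every walking factor. We may assume that $x(g) \in \Z$, since otherwise the instance is negative.

Choose a linear form $y$ on $L'$ that is positive on $F \setminus \{0\}$. Every walking letter outside $N$ has $y > 0$. All stationary letters have $x = 0$, and at least one of them has $y < 0$.

Let $\fh' \subseteq \fh$ be the preimage of $L'$. Choose $X, Y \in \fh'$ with $x(X) = y(Y) = 1$ and $x(Y) = y(X) = 0$, and put $C' = [X,Y]$ and $Z' = [X,C']$. Then $C'$ and $Z'$ form a basis of $\fn$, and $Z'$ is a multiple of $Z$. The kernel of $x$ in $\fh'$ is the abelian ideal $\fb$ with basis $Y, C', Z'$. The maps $\theta^n = \exp(n \ad X)$ act on it by
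\begin{equation}\label{eq:theta}
\theta^n(y_0 Y + c_0 C' + z_0 Z') = y_0 Y + (c_0 + n y_0)\,C' + \bigl(z_0 + n c_0 + \tfrac{1}{2} n^2 y_0\bigr) Z'.
\end{equation}
Every $s \in H'$ can be written uniquely as $\exp(b_s) \exp(x(s) X)$ with $b_s \in \fb$. The $Y$-coordinate of $b_s$ is $y(s)$. For a word $w = s_1 \cdots s_r$, we have
\begin{equation}\label{eq:walk}
b_w = \sum_{i=1}^r \theta^{n_i} b_{s_i}, \qquad \text{where } n_i = x(s_1 \cdots s_{i-1}).
\end{equation}
We view $w$ as a walk on $\Z$, in which the letter $s_i$ is taken at \emph{position} $n_i$ and contributes $\theta^{n_i} b_{s_i}$. In a factorization of $g$, all stationary letters are taken at position $x(g)$.

Let $\cK \subseteq \fb$ consist of the following vectors:
\begin{itemize}
\item $\theta^n b_w$, for every $n \in \Z$ and every word $w$ over a single walking factor with $x(w) = 0$;
\item $\theta^{x(g)} b_s$, for every stationary letter $s$.
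\end{itemize}
These vectors are logarithms of $H'$-conjugates of $w$ and $s$. They thus belong to the lattice $B = \log(G \cap \exp \fb)$.

\subsection{A dichotomy}

\begin{lem}\label{lem:full}
If $\cK$ lies in no half-space, then the instance is separable.
\end{lem}

\begin{proof}
By (C3), there are $b_1, \ldots, b_r \in \cK$ that generate, as a monoid, a subgroup $\Gamma$ of finite index $e$ in $B$. Let $g' = w_1 \cdots w_m$ with $w_j \in R_j^*$ and $x(g') = x(g)$. We show that this factorization can be modified so as to add any vector of $\Gamma$ to $b_{g'}$, without changing $x(g')$. Since $\log N^e \subseteq \Gamma$, it follows that $g \in P(\cI)\,N^e$ implies $g \in P(\cI)$.

Let $\lambda_1, \ldots, \lambda_r \in \N$. If $b_i$ comes from a stationary letter $s \in R_j$, then we append $s^{\lambda_i}$ to $w_j$, which adds $\lambda_i b_i$. Otherwise, $b_i = \theta^n b_w$ for a word $w$ over a walking factor $R_j$. Let $n' = x(w_1 \cdots w_j)$, and choose words $u, u'$ over $R_j$ with $x(u) = n - n'$ and $x(u') = n' - n$. We append
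\[
(u u')^{e-1} \, u \, w^{\lambda_i} \, u'
\]
to $w_j$. This does not change the positions of the other letters. By~\eqref{eq:walk}, it adds $e\,\theta^{n'} b_{uu'} + \lambda_i b_i$. The first summand belongs to $eB \subseteq \Gamma$ and does not depend on $\lambda_i$.

Altogether, we add a fixed vector of $\Gamma$ plus $\sum_i \lambda_i b_i$. The latter sum ranges over all of $\Gamma$.
\end{proof}

We call a real linear form $f$ on $\fb$ \emph{admissible} if it is nonnegative on $\cK$ and $f(Z') = 1$.

\begin{lem}\label{lem:admissible}
If $\cK$ lies in a half-space, then there is an admissible form.
\end{lem}

\begin{proof}
Let $f \neq 0$ be nonnegative on $\cK$. There is a word $w$ over $R_1$ with $x(w) = 0$ and $y(w) > 0$. By~\eqref{eq:theta}, the nonnegative function $n \mapsto f(\theta^n b_w)$ is a polynomial in which $n^2$ has coefficient $f(Z')\,y(w)/2$. Hence $f(Z') \geq 0$.

Suppose that $f(Z') = 0$. Then the coefficient of $n$ is $f(C')\,y(w)$, which forces $f(C') = 0$, and then $f(Y) \geq 0$. A stationary letter with $y < 0$ gives $f(Y) \leq 0$. So $f = 0$, a contradiction. Thus $f(Z') > 0$, and we rescale $f$.
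\end{proof}

\begin{lem}\label{lem:bounded}
There is a procedure that halts if and only if an admissible form exists, and that then outputs a bound on the absolute values of the positions in all factorizations of $g$.
\end{lem}

\begin{proof}
Fix $M \in \N$, and consider the forms $f$ with $f(Z') = 1$ and $|f(Y)|, |f(C')| \leq M$. The \emph{cost} of a letter $s$ at position $n$ is $f(\theta^n b_s)$, and the cost of a walk is the sum of the costs of its letters. A \emph{simple path} is a walk over one walking factor that repeats no position. A \emph{simple cycle} is a nonempty closed walk over one walking factor that repeats only its initial position, at its end. A letter with $x = 0$ occurs in no simple path, and it forms a simple cycle on its own.

A walking letter $s \notin N$ has cost $y(s)\,n^2/2 + O(|n| + 1)$, with $y(s) > 0$. We can therefore compute $D \in \N$ such that, for all forms under consideration, every such letter costs at least $|n|$ if $|n| > D$, and at least $-D$ otherwise. A simple path or cycle takes at most $2D+1$ letters at positions in $[-D,D]$. With $A = (2D+2)D$, we obtain:
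\begin{itemize}
\item[($*$)] a simple path or cycle that takes a letter outside $N$ at position $n$ costs at least $|n| - A$.
\end{itemize}

Every closed walk decomposes into simple cycles. Hence $f$ is admissible if and only if all simple cycles, and all stationary letters at position $x(g)$, have nonnegative cost. By ($*$), this has to be checked for only finitely many simple cycles that contain a letter outside $N$. Every other simple cycle is a single letter $s \in N$, with $b_s = c_0 C' + z_0 Z'$. Its cost is nonnegative at all positions if and only if $c_0 = 0$ and $z_0 \geq 0$. Thus, for given $M$, admissibility is a computable finite system of rational linear inequalities. We try $M = 1, 2, \ldots$ until this system has a solution, and we take a rational solution $f$.

Now consider a factorization of $g$. Its total cost is $f(b_g)$. Decompose the word of each walking factor into a simple path and simple cycles. Each of the $l$ paths costs at least $-A$, while all cycles and stationary letters have nonnegative cost. If a letter with $x \neq 0$ is taken at position $n$, then ($*$) yields $|n| \leq f(b_g) + (l+1)A$. Finally, every visited position is either left by such a letter or equal to $x(g)$.
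\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exceptional}]
We run the procedures of Lemmas~\ref{lem:separable} and~\ref{lem:bounded} in parallel. By Lemmas~\ref{lem:full} and~\ref{lem:admissible}, one of them halts. If the first one halts, then its answer is correct. If the second one halts, then we build a $\Z$-VASS whose control-states store the index of the current factor and the bounded position. Its three counters store the sum~\eqref{eq:walk}, with denominators cleared. The instance is positive if and only if this $\Z$-VASS can reach position $x(g)$ in the last factor with value $b_g$. This is decidable~\cite{HH14}.
\end{proof}

\section{Decidability of membership}\label{sec:proof}

It remains to show that the instances of Section~\ref{sec:reduction} fall under the cases treated so far. Here we use that their factors are conjugates of one another.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
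Consider an instance with factors $S_0, \ldots, S_k$, whose cones satisfy~\eqref{eq:cones}. Every vector of $K_i$ is a convex combination of a vector of $K_0$ and a vector of $K_k$. So the sum of all cones $K_i$ equals $K = K_0 + K_k$. Let $L' = \lin K$ and $F_i = K_i \cap L'$. By (C1), the cone $F_i$ is generated by $\pi(S_i) \cap L'$, and
\begin{equation}\label{eq:sum}
F_0 + F_k = L'.
\end{equation}

We apply Lemma~\ref{lem:prune} with $\psi = \pi$. In each resulting instance, $S_i$ is replaced by a nonempty sequence of factors. All of them have image $\pi(S_i) \cap L'$, since conjugation by $H$ does not change $\pi$. These instances lie in $G \cap \exp \fh'$, where $\fh' \subseteq \fh$ is the preimage of $L'$.

If $L' + W \neq E$, then $\dim \alpha(\fh') \leq 1$, so $[\fh',\fh'] \subseteq \Q Z$ and Theorem~\ref{thm:shafrir} applies. Otherwise, either $L' = E$ or $L' \oplus W = E$. The case distinctions below can all be made by linear programming.

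\parag{Case 1: $L' = E$.} No letter has been removed. Since $\alpha(K_0) = L$, the cone $K_0$ either has dimension three, or is a plane that $\alpha$ maps bijectively onto $L$. We show that Proposition~\ref{prop:trip} applies, so that Lemma~\ref{lem:separable} decides the instance.

First suppose that $\kappa$ does not vanish on $\fh$. If $\dim K_0 = 3$, then $\ri K_0 \cap -\ri K_k$ is open in $E$, and it is nonempty by (C2). It thus contains a vector with $\kappa \neq 0$, and condition (i) holds for $R = S_0$ and $R' = S_k$. If $K_0$ is a plane, then it contains a vector with $\kappa \neq 0$, and condition (i) holds for $R = R' = S_0$.

Now suppose that $\kappa$ vanishes on $\fh$. By (C2), there is a round trip for $R = S_0$ and $R' = S_k$. The ideal $\fn$ is central in $\fh$, so the bracket of two elements depends only on their classes in $E$. If $\dim K_0 = 3$, then the brackets of letters of $S_0$ span $[\fh,\fh] = \fn$, and condition (ii) holds.

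So let $K_0$ be a plane. Then $k \geq 1$, because $K_0 + K_k = E$. As $\kappa$ vanishes on $L$, the nonzero vector $(\varphi_1, 0, -\varphi_3)$ is proportional to $\varphi$. Hence $\varphi$ is proportional to $(0,0,1)$ or to $(1,0,0)$. In the first case, $K_0$ is spanned by the classes of $E_{12} + a E_{24}$ and $E_{23} + b E_{24}$, for some $a, b \in \Q$. Their bracket is $E_{13} + bZ$. We may take $T$ to be a multiple of $E_{34}$, which commutes with $E_{12}$ and satisfies $[E_{34}, E_{23}] = -E_{24}$. Since $t_k > 0$, the plane $K_k$ has the same description with some $b' \neq b$ in place of $b$. The two brackets span $\fn$, so condition (ii) holds. The second case follows from the first by reflecting all matrices in the antidiagonal.

\parag{Case 2: $L' \oplus W = E$.} If $\kappa$ vanishes on $L'$, then $\fn$ is central in $\fh'$ and has codimension two. Hence $\dim [\fh',\fh'] \leq 1$, and Theorem~\ref{thm:shafrir} applies. Assume therefore that $\kappa$ does not vanish on $L'$. We claim that:
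\begin{itemize}
\item[(a)] $F_i \subseteq F_0 \cap F_k$ for $0 < i < k$;
\item[(b)] $F_0$ and $F_k$ contain the same lines through the origin.
\end{itemize}
For (a), let $\zeta \in K_0$ be such that $\zeta + t_i \delta\zeta \in L'$. This vector is a proper convex combination of $\zeta$ and $\zeta + t_k \delta\zeta$, which both belong to $K$. By (C1), both belong to $L'$. Hence $\delta\zeta \in L' \cap W = \{0\}$, and the three vectors coincide. For (b), assume $k \geq 1$ and let $\pm\zeta \in F_0$. Then $\pm(\zeta + t_k \delta\zeta) \in K_k$, so this vector belongs to $\lin K = L'$. Again $\delta\zeta = 0$, and so $\pm\zeta \in F_k$. The converse follows in the same way from $K_0 = (1 - t_k\delta)K_k$.

By~\eqref{eq:sum}, if $F_0$ and $F_k$ both had dimension at most one, then they would be two distinct lines, contrary to (b). So one of them has dimension two. Reversing the instance exchanges their roles, and preserves~\eqref{eq:sum}, (a) and (b). We may thus assume that $\dim F_0 = 2$. Let $R$ be the first factor and $R'$ the last one. Note that $\alpha(R)$ spans $L$.

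If $F_0 = L'$, then condition (i) of Proposition~\ref{prop:trip} holds with the factor $R$ used twice. Assume $F_0 \neq L'$, so that $F_k \neq \{0\}$. The set $\ri F_0 \cap -\ri F_k$ is nonempty by (C2), and it is open in the span of $F_k$. If $\kappa$ does not vanish on $F_k$, then this set contains a vector with $\kappa \neq 0$, and condition (i) holds for $R$ and $R'$. In both situations, Lemma~\ref{lem:separable} decides the instance.

Finally, suppose that $F_k$ is contained in the line $L' \cap \ker \kappa$. It is not the whole line, since otherwise (b) would give $F_0 = F_0 + F_k = L'$. So $F_k$ is a ray, and $F_0$ is pointed by (b). Any $\rho \in \ri F_0 \cap -\ri F_k$ satisfies $\kappa(\rho) = 0$, and $F_k$ is the ray through $-\rho$. By (a), all factors that do not replace $S_0$ have their images in $F_k$. Hence the instance is exceptional, and Proposition~\ref{prop:exceptional} decides it.
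\end{proof}

\section{Hardness in the presence of control-states}\label{sec:hardness}

With a single control-state, the geometry of Section~\ref{sec:proof} limits the products that can arise. Control-states remove this limitation.

\begin{prop}\label{prop:cubes}
Given $c_1, \ldots, c_n, k \in \Z$, deciding whether $c_1 x_1^3 + \cdots + c_n x_n^3 = k$ has an integer solution reduces both to the reachability problem and to the effect problem for unitriangular affine $\Z$-VASS of dimension three.
\end{prop}

\begin{proof}
Let $w_j = c_j + \cdots + c_n$ and $w_{n+1} = 0$. We use counters $(z,y,x)$ and control-states $q_1, \ldots, q_{n+1}$, with a transition from $q_j$ to $q_{j+1}$ that leaves the counters unchanged. For each $\varepsilon \in \{1,-1\}$, the state $q_j$ has a loop with the simultaneous update
\[
z \leftarrow z + w_j(3\varepsilon y + 3x + \varepsilon), \qquad y \leftarrow y + 2\varepsilon x + 1, \qquad x \leftarrow x + \varepsilon .
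\]
Every run from $q_1(0,0,0)$ maintains $y = x^2$. Hence this loop adds $w_j((x+\varepsilon)^3 - x^3)$ to $z$. The value $x_j$ of $x$ on leaving $q_j$ can be chosen freely. With $x_0 = 0$, the final value of $z$ is
\[
\sum_{j=1}^{n} w_j (x_j^3 - x_{j-1}^3) = \sum_{j=1}^n c_j x_j^3 .
\]
So $q_{n+1}(k,0,0)$ is reachable if and only if the equation has a solution.

For the effect problem, add a state $q_0$ before $q_1$, with loops that generate all linear maps of $\UT(3,\Z)$. The effects of the runs from $q_0$ to $q_{n+1}$ are then the maps $f \circ A$, where $A \in \UT(3,\Z)$ and $f$ is the effect of a run from $q_1$ to $q_{n+1}$. The translation by $(k,0,0)$ has this form if and only if $f(0,0,0) = (k,0,0)$ for some such $f$.
\end{proof}

In particular, an algorithm for one fixed system with five control-states would decide which integers are sums of three cubes. No algorithm is known for that problem; see~\cite{Poo08} for background.

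\section{Conclusion}\label{sec:conclusion}

We have shown that the membership problem in $\UT(4,\Q)$ is decidable. This decides the effect problem for unitriangular affine $\Z$-VASS with three counters and one control-state, and reachability for the corresponding systems with six counters. Allowing further control-states leads to an open Diophantine problem.

Our result concerns one dimension, and it is not a classification of the infinite monoids with decidable reachability. It also comes with no complexity bound, since the algorithm relies on parallel searches and on the procedure of~\cite{GS04}. We have not settled membership in $\UT(5,\Z)$. Nor have we settled plain reachability for one-state unitriangular systems with three counters, where the image of only one vector is prescribed.

\end{document}
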